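\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\newcommand{\lin}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Point Configurations of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nill and Padrol says that a $d$-dimensional point
configuration of degree $\delta<d/3$ has a weak Cayley decomposition of
length at least $d+1-3\delta$. They conjectured that the sharp bound is
$d+1-2\delta$, and Padrol conjectured that there is even a codegree
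decomposition of this length. We prove both conjectures. In particular, a
point of halfspace depth $k$ with respect to $n$ points spanning $\R^r$
is a Tverberg point of order $2k-(n-r)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{configuration} $A$ is a finite labelled family of vectors in a
real vector space. Repetitions and zero vectors are allowed, and subsets
are always subsets of the labels. We write $\lin A$ for the linear span,
$\rk A$ for its dimension and $\pos(A)$ for the cone of non-negative
combinations. A $d$-dimensional \emph{point configuration}
$A\subset\R^d$, $d\geq1$, is identified with the configuration of the
vectors $(a,1)$, which has rank $d+1$. For $T\subset A$ let
\[C_A(T):=\pos(A)+\lin T.\]
We call $T$ \emph{interior} if $C_A(T)=\lin A$. This means that no
non-zero linear form on $\lin A$ is non-negative on $A$ and zero on $T$.
For a point configuration it means that $T$ lies in no facet of
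$\conv(A)$. The \emph{codegree} $\kappa(A)$ is the smallest cardinality
of an interior subset, and the \emph{degree} is
$\delta(A):=\rk A-\kappa(A)\geq0$.

\medskip

These invariants were introduced by Benjamin Nill and Arnau Padrol
\cite{NP} and come from Ehrhart theory. If $k$ lattice points of a
lattice polytope $P$ lie in no common facet, their sum is an interior
lattice point of $kP$. Hence the degree of $P\cap\Z^d$ is at most the
degree of the $h^*$-polynomial of $P$ (cf.\ \cite{BN}). Jaron Treutlein
\cite{Tr} extended Scott's inequality to lattice polytopes of degree $2$
by producing interior points as such sums. For simplicial polytopes he
combined this with the following classical fact \cite[Chapter~7]{Gr}:

\begin{theorem}
Let $P$ be a $d$-dimensional polytope and $d/2<k\leq d$. If any $k$
vertices of $P$ are the vertex set of a face, then $P$ is a simplex.
\label{neighbourly}
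\end{theorem}

We want to know what becomes of Theorem \ref{neighbourly} if any $k$
points are only required to lie in a common facet. In other words, we
ask for the structure of point configurations of degree $\delta<d/2$. A
\emph{weak Cayley decomposition} of length $m$ of a point configuration
$A$ consists of disjoint subsets $X_1,\ldots,X_m$ such that each
$A\setminus X_i$ is the set of points of $A$ on a proper face of
$\conv(A)$. The next result \cite[Theorem~A]{NP} is an analogue of the
Cayley decomposition theorem of Christian Haase, Benjamin Nill and Sam
Payne \cite{HNP} for lattice polytopes.

\begin{theorem}[Nill, Padrol]
A $d$-dimensional point configuration of degree $\delta<d/3$ has a weak
Cayley decomposition of length at least $d+1-3\delta$.
\end{theorem}

The main conjecture of their paper \cite[Conjecture~C]{NP} improves this
to a bound which, as they show, is attained by joins of pentagons:

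\begin{conj}[Nill, Padrol]
A $d$-dimensional point configuration of degree $\delta<d/2$ has a weak
Cayley decomposition of length at least $d+1-2\delta$.
\label{weak}
\end{conj}

A weak Cayley decomposition gives only an upper bound for the degree.
The last chapter of Padrol's thesis \cite{Pa} proposes a finer structure,
which determines the degree. For $X\subset A$ we denote by $A[X]$ the
image of $X$ in $\lin A/\lin{A\setminus X}$. A \emph{codegree
decomposition} of length $m$ consists of disjoint subsets
$X_1,\ldots,X_m\subset A$ such that the numbers $\kappa(A[X_i])$ are
positive and add up to $\kappa(A)$.

\begin{conj}[Padrol]
A $d$-dimensional point configuration of degree $\delta<d/2$ has a
codegree decomposition of length at least $d+1-2\delta$.
\label{strong}
\end{conj}

Configurations of degree at most $1$ are classified in \cite{NP}. For
configurations of $d+1+r$ points, Padrol \cite{Pa} proved Conjecture
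\ref{strong} if $r\leq4$, and he found a non-trivial codegree
decomposition if $4\delta<2(d+1)-r$. We settle the general case.

\begin{theorem}
Every configuration $A$ has a partition $A=X_1\sqcup\cdots\sqcup X_l$
such that
\[\kappa(A)=\sum_{i=1}^l\kappa(A[X_i])\qquad\mbox{and}\qquad
2\kappa(A[X_i])\leq\rk A[X_i]+1\quad\mbox{for all } i.\]
\label{main}
\end{theorem}

\begin{coro}
Conjecture \ref{strong} and Conjecture \ref{weak} are true.
\label{both}
\end{coro}

\noindent
Indeed, the ranks of the $A[X_i]$ add up to at most $\rk A$ (Lemma
\ref{parts}). So at least $2\kappa(A)-\rk A=d+1-2\delta$ of the parts in
Theorem \ref{main} have positive codegree, and these form a codegree
decomposition. For each of them there is a non-zero linear form which is
non-negative on $A$ and vanishes on $A\setminus X_i$. The supports of
these forms are a weak Cayley decomposition.

\begin{coro}
Let $A$ be a $d$-dimensional point configuration and $k>d/2$. If any $k$
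points of $A$ lie in a common facet of $\conv(A)$, then there are
$2k+1-d$ facets such that every point of $A$ lies on all but at most one
of them. In particular, $A$ is covered by two facets.
\end{coro}

\noindent
This follows from Corollary \ref{both} by enlarging the faces to facets.
It applies with $k=d-s$ to the lattice points of a lattice polytope whose
$h^*$-polynomial has degree $s<d/2$.

\medskip

The \emph{depth} of $x\in\R^r$ with respect to a finite family of points
is the smallest number of these points in a closed halfspace containing
$x$. Gale duality, which we recall in Remark \ref{gale}, turns Theorem
\ref{main} into the following statement. It is the dual form in which
the conjectures are also posed in \cite{NP} and \cite{Pa}.

\begin{coro}
Let $S$ be a family of $n$ points affinely spanning $\R^r$, and let $x$
have depth $k$ with respect to $S$. Then there are $m\geq2k-(n-r)$
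disjoint subfamilies $S_1,\ldots,S_m$ such that the depths of $x$ with
respect to the $S_i$ are positive and add up to $k$. In particular,
$x\in\conv(S_1)\cap\cdots\cap\conv(S_m)$.
\label{depth}
\end{coro}

One step of the proof resembles Treutlein's key lemma
\cite[Section~2]{Tr}: an interior point of a polytope is obtained by
adding a suitable point to a relative interior point of a face. Lemma
\ref{add} is a version of this in which the sum is prescribed and the
summands may still move in an open set. This freedom drives the induction
in Lemma \ref{key}. We borrow ideas from matching theory
\cite{LP}. Lemma \ref{GE} is modelled on the Gallai--Edmonds
decomposition, with the barrier replaced by a linear subspace as in
Lov\'asz's matroid matching theorem, and our crowns imitate the crown
decompositions of graphs. Lemma \ref{colour} is a variant of the
colourful Carath\'eodory theorem of Imre B\'ar\'any \cite{Bar}, proved by
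the usual pivoting argument.

\medskip

Section 2 provides the lemmas, and Section 3 contains the proof of
Theorem \ref{main}.

\section{Preparations}

We define the \emph{excess} of a configuration as
\[\varphi(A):=2\kappa(A)-\rk A=\kappa(A)-\delta(A).\]
By $C^\circ$ we mean the relative interior of a convex cone $C$. A linear
map sends $C^\circ$ onto the relative interior of the image of $C$. For
$v\in\lin A$ let
\[\kappa(A,v):=\min\{|T|\ :\ T\subset A,\ v\in C_A(T)^\circ\}.\]
Then $\kappa(A,v)\leq\kappa(A,0)=\kappa(A)$.

For $X\subset A$ we denote by $v_X$ the image of $v$ in $\lin{A[X]}$, and
we put $K_X:=\lin X\cap\lin{A\setminus X}$. So $A[X]$ is isomorphic to
the image of $X$ in $\lin X/K_X$, and $(A[X])[Y]\cong A[Y]$ for
$Y\subset X$. The set $X$ is also a configuration in its own right, and
$\kappa(X)$ has to be distinguished from $\kappa(A[X])$. If
$A=X\sqcup A'$ and $Y\subset A'$, then
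$\lin{A'}\cap\lin{A\setminus Y}=K_X+\lin{A'\setminus Y}$. Hence
\begin{equation}
K_X\subset\lin{A'\setminus Y}\quad\Longrightarrow\quad A[Y]\cong A'[Y].
\label{lift}
\end{equation}

Given a partition $A=X_0\sqcup\cdots\sqcup X_m$, whose parts may be
empty, we abbreviate
\[A_i:=A[X_i],\quad v_i:=v_{X_i},\quad K_i:=K_{X_i},\quad
K:=\sum_iK_i,\quad X_I:=\bigcup_{i\in I}X_i.\]
The partition is called \emph{exact} if $\kappa(A)=\sum_i\kappa(A_i)$.
By the excess of the part $X_i$ we mean $\varphi(A_i)$.

\begin{lemma}
For every partition of $A$ and every set $I$ of indices the following
holds:
\begin{enumerate}
\item[$(1)$] $\rk X_I=\sum_{i\in I}\rk A_i+\dim\sum_{i\in I}K_i$.
Moreover $K=\sum_{i\neq j}K_i$ for every $j$.
\item[$(2)$] $\kappa(X_I,v)\geq\sum_{i\in I}\kappa(A_i,v_i)$ for all
$v\in\lin{X_I}$. In particular, $\kappa(A)\geq\sum_i\kappa(A_i)$.
\item[$(3)$] If the partition is exact, then
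$\kappa(A[X_I])=\sum_{i\in I}\kappa(A_i)$ and
\[\varphi(A[X_I])=\sum_{i\in I}\varphi(A_i)
-\dim\Big(K\Big/\sum_{i\notin I}K_i\Big).\]
\end{enumerate}
\label{parts}
\end{lemma}

\begin{proof}
The map $\lin A\to\bigoplus_i\lin{A_i}$ sends $\lin{X_i}$ onto the $i$-th
summand with kernel $K_i$. So it sends $\lin{X_I}$ onto
$\bigoplus_{i\in I}\lin{A_i}$ with kernel
$\lin{X_I}\cap K=\sum_{i\in I}K_i$. Together with
$K_j\subset\lin{A\setminus X_j}\cap K$ this gives (1).

For $i\in I$ the projection to $\lin{A_i}$ maps $C_{X_I}(T)$ onto
$C_{A_i}(T\cap X_i)$. So $v\in C_{X_I}(T)^\circ$ implies
$|T\cap X_i|\geq\kappa(A_i,v_i)$, which gives (2).

By (2) we have $\kappa(A)\geq\kappa(A[X_I])+\sum_{i\notin I}\kappa(A_i)
\geq\sum_i\kappa(A_i)$, with equality for an exact partition. Now (3)
follows from (1) and $\rk A[X_I]=\rk A-\rk(A\setminus X_I)$.
\end{proof}

So an exact partition stays exact if parts are merged, and merging parts
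of excess at most $0$ yields a part of excess at most $0$. It also stays
exact if $X_i$ is replaced by the parts of an exact partition of $A_i$.

\medskip

Next we add interior points. If $A=X\sqcup A'$, $S\subset X$ and
$T\subset A'$, then $C_X(S)+C_{A'}(T)=C_A(S\cup T)$, and therefore
\begin{equation}
C_X(S)^\circ+C_{A'}(T)^\circ=C_A(S\cup T)^\circ.
\label{sum}
\end{equation}

\begin{lemma}
Let $A=X\sqcup A'$ and $v\in\lin A$. The affine space
$H:=(v+\lin X)\cap\lin{A'}$ is a translate of $K_X$, and it has a
non-empty open subset $\Omega$ such that
\[\kappa(A,v)\leq\kappa(A[X],v_X)+\kappa(A',v')\quad
\mbox{for all } v'\in\Omega.\]
In particular, $\kappa(A,v)\leq\kappa(A[X],v_X)+\kappa(A')$.
\label{add}
\end{lemma}

\begin{proof}
Choose $S\subset X$ of minimal cardinality with
$v_X\in C_{A[X]}(S)^\circ$. The projection $\lin X\to\lin{A[X]}$ has
kernel $K_X$, maps $C_X(S)^\circ$ onto $C_{A[X]}(S)^\circ$, and its fibre
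over $v_X$ is $v-H$. So $\Omega:=\{v'\in H : v-v'\in C_X(S)^\circ\}$ is
non-empty and open in $H$. Now apply \eqref{sum} to $v=(v-v')+v'$.
\end{proof}

Theorem \ref{main} states that there is an exact partition into parts of
excess at most $1$. It will be proved by induction, and we say that $A$
is \emph{admissible} if it holds for all configurations with at most
$|A|$ elements. We call $A$ \emph{elementary} if $\varphi(A)=1$ and no
exact partition of $A$ has a non-empty part of excess at most $0$.

\begin{lemma}
An admissible configuration $A$ has an exact partition
$X_0\sqcup\cdots\sqcup X_m$ with the following properties:
\begin{enumerate}
\item[$(1)$] $\varphi(A_0)\leq0$, and $A_1,\ldots,A_m$ are elementary.
\item[$(2)$] For every proper subspace $L\subset K$, at least
$\dim(K/L)+2$ of the spaces $K_0,\ldots,K_m$ are not contained in $L$.
\end{enumerate}
\label{GE}
\end{lemma}

\begin{proof}
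By admissibility and merging there is an exact partition with
$\varphi(A_0)\leq0$ and $\varphi(A_1)=\cdots=\varphi(A_m)=1$. Choose one
with $|X_0|$ maximal and, subject to this, with $m$ minimal.

Suppose that some $A_i$, $i\geq1$, has an exact partition with a
non-empty part of excess at most $0$. We subdivide its other parts into
parts of excess at most $1$, and merge all parts of excess at most $0$
with $X_0$. This enlarges $X_0$, a contradiction. So (1) holds.

Let $j:=\dim(K/L)\geq1$ and $I:=\{i : K_i\not\subset L\}$. By Lemma
\ref{parts} we have $|I|\geq2$ and
$\varphi(A[X_I])\leq|I\setminus\{0\}|-j$. Assume $|I|\leq j+1$. If
$\varphi(A[X_I])\leq0$, we can enlarge $X_0$ to $X_0\cup X_I$. Otherwise
$0\notin I$ and $\varphi(A[X_I])=1$, so merging the parts indexed by $I$
decreases $m$. Both contradict our choice.
\end{proof}

The next three lemmas show that elementary parts can be used to fill up
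the space $K$ at no extra cost.

\begin{lemma}
Let $A$ be admissible and let $X\subset A$ be such that $A[X]$ is
elementary. Let $T\subset X$ run through the interior subsets of $A[X]$
of cardinality $k:=\kappa(A[X])$. Then each of the cones
$C_X(T)\cap K_X$ spans $K_X$, and the sum of all these cones is $K_X$.
\label{rigid}
\end{lemma}

\begin{rem}
Suppose that $A[X]$ consists of copies of one non-zero vector. Then $X$
is a point configuration in a translate of $K_X$, and the cones in
question are the tangent cones of $\conv(X)$ at the points of $X$. Here
the lemma just says that a linear function which attains its minimum at
every point of $X$ is constant.
\end{rem}

\begin{proof}[Proof of Lemma \ref{rigid}]
Since $0\in C_{A[X]}(T)^\circ$, the set $C_X(T)^\circ$ meets $K_X$. This
proves the first claim.

Assume that the second claim is false. Then there is a linear form
$g\neq0$ on $K_X$ which is non-negative on all the cones. In particular
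$K_X\neq0$, so $X\neq A$. Let $\bar X$ be the image of $X$ in
$\lin X/\ker g$, and let $w\in K_X/\ker g$ be the vector with $g(w)=1$.
Then $-w\notin C_{\bar X}(T)$ for all $T$ as above. The configuration
$B:=\bar X\sqcup\{w\}$ has at most $|A|$ elements, and
$B[\bar X]\cong A[X]$.

We claim $\kappa(B)\geq k+1$. If $T$ is interior in $B$, then
$T\cap\bar X$ is interior in $A[X]$. So if $|T|\leq k$, then $T$ is one
of the sets above. But then $-w\in C_B(T)=C_{\bar X}(T)+\R_{\geq0}w$
yields $-w\in C_{\bar X}(T)$, which is false.

By admissibility, $B$ has an exact partition into parts of excess at most
$1$. Let $Y\sqcup\{w\}$ be the part containing $w$ and let $Y'$ be the
union of the others. An interior subset of $B[Y]$ together with $w$ is
interior in $B[Y\cup\{w\}]$. Hence
\[k+1\leq\kappa(B[Y\cup\{w\}])+\kappa(B[Y'])
\leq1+\kappa(B[Y])+\kappa(B[Y'])\leq1+k.\]
So $Y\sqcup Y'$ is an exact partition of $A[X]$, and
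$\kappa(B[Y\cup\{w\}])=\kappa(B[Y])+1$. The ranks of these two
configurations differ by at most $1$, which gives
$\varphi(B[Y])\leq\varphi(B[Y\cup\{w\}])-1\leq0$. Finally
$Y\neq\emptyset$, because $w\in\lin{\bar X}$ implies
$\kappa(B[\{w\}])=0$. Thus $A[X]$ is not elementary, a contradiction.
\end{proof}

We will use Rado's theorem on independent transversals (\cite{Ra}, see
\cite[Chapter~11]{Ox}) in the following form. Let $Z_1,\ldots,Z_m$ be
finite sets of vectors such that
$\rk(\bigcup_{i\in J}Z_i)+m-|J|\geq k$ for all $J\subset\{1,\ldots,m\}$.
Then one can choose $k$ linearly independent vectors from $k$ different
sets $Z_i$.

\begin{lemma}
Let $K_0,\ldots,K_m$ be subspaces of a finite-dimensional space $K$ such
that
\begin{equation}
|\{i : K_i\not\subset L\}|\geq\dim(K/L)+1\quad
\mbox{for every proper subspace } L\subset K.
\label{surplus}
\end{equation}
Let $C_0$ be a convex cone spanning $K_0$. For $i\geq1$ let
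$\mathcal C_i$ be a finite non-empty family of polyhedral cones, each of
which spans $K_i$ and whose sum is $K_i$. Then there are
$C_i\in\mathcal C_i$ with $C_0+C_1+\cdots+C_m=K$.
\label{colour}
\end{lemma}

\begin{proof}
We begin with a claim. Let $Z_1,\ldots,Z_k\subset\R^k$ be finite sets
such that every $\pos(Z_i)$ is a linear subspace. Call a basis
$z_1,\ldots,z_k$ \emph{colourful} if $z_i\in Z_i$ for all $i$. If there
is a colourful basis, then the union $U$ of the cones generated by the
colourful bases is $\R^k$.

This is clear for $k=1$. Let $k\geq2$ and assume $y\notin U$. The segment
from a generic interior point of $U$ to $y$ meets no face of codimension
at least $2$ of these cones. Its last point $x$ in the closed set $U$ is
not an interior point of $U$. So $x$ lies in the relative interior of a
facet of the cone of some colourful basis, say of the facet opposite to
$z_i$. As $-z_i\in\pos(Z_i)$, some $z_i'\in Z_i$ lies strictly on the
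other side of this facet. Replacing $z_i$ by $z_i'$ gives a second
colourful basis, and the two cones cover a neighbourhood of $x$. This
contradiction proves the claim.

\smallskip

Now let $Z_i$ be the union of finite generating sets of the cones in
$\mathcal C_i$, so that $\pos(Z_i)=K_i$. Condition \eqref{surplus} for
$L=\sum_{i\in J}K_i$ gives the hypothesis of Rado's theorem with
$k=\dim K$. So there is $I\subset\{1,\ldots,m\}$ with $|I|=\dim K$ such
that the sets $Z_i$, $i\in I$, have a colourful basis of $K$. Choose
$C_i\in\mathcal C_i$ arbitrarily for the other indices $i\geq1$, and put
$L:=0$.

We will shrink $I$ and enlarge $L$, keeping the following properties: the
cones $C_i$ with $i\notin I$ are chosen, their sum $C$ (including $C_0$)
contains $L$, and the $Z_i$ with $i\in I$ have a colourful basis of
$K/L$. If $I\neq\emptyset$, then $\dim(K/L)=|I|$ and \eqref{surplus} give
an index $j\notin I$ with $K_j\not\subset L$. So there is a vector
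$y\in C\setminus L$. By the claim,
\[-y\equiv\sum_{i\in I'}c_iz_i\pmod L\]
for a colourful basis $(z_i)_{i\in I}$ of $K/L$, a non-empty set
$I'\subset I$ and numbers $c_i>0$. For $i\in I'$ choose
$C_i\in\mathcal C_i$ containing $z_i$. The new sum contains the subspace
$L':=L+\lin{z_i : i\in I'}$, and the remaining $z_i$ form a basis of
$K/L'$. We continue with $I\setminus I'$ and $L'$. In the end
$I=\emptyset$ and $L=K$.
\end{proof}

\begin{lemma}
Let $A$ be admissible and let $X_0,\ldots,X_m\subset A$ be disjoint
subsets such that $A[X_1],\ldots,A[X_m]$ are elementary. If the spaces
$K_i:=K_{X_i}$ and their sum $K$ satisfy \eqref{surplus}, then
\[\kappa(X_0\cup\cdots\cup X_m)\leq\sum_{i=0}^m\kappa(A[X_i]).\]
\label{fill}
\end{lemma}

\begin{proof}
Let $T_0$ be a smallest interior subset of $A[X_0]$. As in Lemma
\ref{rigid}, the cone $C_{X_0}(T_0)\cap K_0$ spans $K_0$. By Lemmas
\ref{rigid} and \ref{colour} there are smallest interior subsets $T_i$ of
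$A[X_i]$, $i\geq1$, such that the cone $\sum_{i\geq0}C_{X_i}(T_i)$
contains $K$. Then it contains $C_{X_i}(T_i)+K_i=\lin{X_i}$ for all $i$.
So $\bigcup_iT_i$ is interior in $\bigcup_iX_i$.
\end{proof}

In particular, the partition of Lemma \ref{GE} satisfies
\begin{equation}
\kappa(A\setminus X_i)=\kappa(A)-\kappa(A_i)\quad
\mbox{for } i=0,\ldots,m.
\label{remove}
\end{equation}
Indeed, the spaces $K_j$ with $j\neq i$ still have sum $K$ by Lemma
\ref{parts}, and they satisfy \eqref{surplus}. So Lemma \ref{fill} gives
``$\leq$'' (for $i=0$ we use the empty set in place of $X_0$), and Lemma
\ref{add} with $v=0$ gives ``$\geq$''.

\medskip

A \emph{crown} of $A$ is a family of $p\geq1$ disjoint non-empty subsets
$Y_1,\ldots,Y_p\subset A$ with
\[\kappa(Y_1\cup\cdots\cup Y_p)\leq\sum_{j=1}^p\kappa(A[Y_j]).\]
We say that it \emph{avoids} a vector $v$ if $v\in\lin{A\setminus Y_j}$,
i.e.\ $v_{Y_j}=0$, for all $j$.

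\begin{lemma}
Let $A$ be admissible, $\varphi(A)\geq1$ and $v\in\lin A$. Suppose that
$A$ has an exact partition in which every part of positive excess
satisfies $\kappa(A_i,v_i)=\kappa(A_i,-v_i)=\kappa(A_i)$. Then $A$ has a
crown avoiding $v$.
\label{crown}
\end{lemma}

\begin{proof}
Consider a part with $\varphi(A_i)>0$ and $v_i\neq0$, and let $\bar A$ be
the image of $A_i$ modulo $\R v_i$. If $T$ is interior in $\bar A$, then
the line $\R v_i$ meets $C_{A_i}(T)^\circ$, so $C_{A_i}(T)^\circ$
contains $v_i$ or $-v_i$. Therefore $\kappa(\bar A)\geq\kappa(A_i)$. Take
an exact partition of $\bar A$ into parts $Y$ of excess at most $1$.
Since $\bar A[Y]$ is the image of $A[Y]$ modulo $\R v_Y$, we get
\[\kappa(A_i)\geq\sum_Y\kappa(A[Y])\geq\sum_Y\kappa(\bar A[Y])
=\kappa(\bar A)\geq\kappa(A_i).\]
So the sets $Y$ form an exact partition of $A_i$, and
$\kappa(A[Y])=\kappa(\bar A[Y])$. If $v_Y\neq0$, this implies
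$\varphi(A[Y])=\varphi(\bar A[Y])-1\leq0$.

After these subdivisions every part of positive excess has $v_i=0$. We
subdivide these parts once more by Lemma \ref{GE}. The result is an exact
partition of $A$ in which every $A_i$ of positive excess is elementary
and has $v_i=0$. By Lemma \ref{parts} (3), the number of such parts is at
least $\varphi(A)+\dim K>\dim K$.

Among them choose a minimal family $Y_1,\ldots,Y_p$ with $p>\dim K'$,
where $K':=\sum_jK_{Y_j}$. If $L$ is a proper subspace of $K'$, then by
minimality at most $\dim L$ of the $K_{Y_j}$ are contained in $L$. So at
least $\dim(K'/L)+1$ of them are not. By Lemma \ref{fill} with
$X_0=\emptyset$, the family is a crown.
\end{proof}

The following alternative is the central step.

\begin{lemma}
Let $A$ be admissible and let $v\in\lin A$ satisfy
$\kappa(A,-v)=\kappa(A)$. Then $\kappa(A,v)\leq\delta(A)$, or $A$ has a
crown avoiding $v$.
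\label{key}
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $\varphi(A)\leq0$, which includes
$A=\emptyset$, then $\kappa(A,v)\leq\kappa(A)\leq\delta(A)$. So let
$\varphi(A)\geq1$ and take the partition of Lemma \ref{GE}. Lemma
\ref{add} and \eqref{remove} give
\[\kappa(A)=\kappa(A,-v)\leq\kappa(A_i,-v_i)+\kappa(A)-\kappa(A_i),\]
hence $\kappa(A_i,-v_i)=\kappa(A_i)$ for $i=0,\ldots,m$. If also
$\kappa(A_i,v_i)=\kappa(A_i)$ for all $i\geq1$, we are done by Lemma
\ref{crown}. So we may assume
\[\kappa(A_1,v_1)\leq\kappa(A_1)-1=\delta(A_1).\]

Let $A':=A\setminus X_1$, and let $\Omega\subset H$ be as in Lemma
\ref{add} for $X=X_1$. There are only finitely many subspaces spanned by
subsets of $A'$. So we can choose $v'\in\Omega$ such that each of these
subspaces which contains $v'$ contains all of $H$. As
$v-v'\in\lin{X_1}$, we have $v'_i=v_i$ for $i\neq1$. By Lemma
\ref{parts} (2) and \eqref{remove},
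\[\kappa(A',-v')\geq\sum_{i\neq1}\kappa(A_i,-v_i)
=\kappa(A)-\kappa(A_1)=\kappa(A').\]
Thus the induction hypothesis applies to $A'$ and $v'$.

If $\kappa(A',v')\leq\delta(A')$, then Lemma \ref{add} yields
\[\kappa(A,v)\leq\delta(A_1)+\delta(A')=\delta(A),\]
where the equality follows from \eqref{remove} and
$\rk A=\rk A_1+\rk A'$.

Otherwise $A'$ has a crown $Y_1,\ldots,Y_p$ avoiding $v'$. By the choice
of $v'$, each space $\lin{A'\setminus Y_j}$ contains $H$ and hence $K_1$.
So $A[Y_j]\cong A'[Y_j]$ by \eqref{lift}, and the $Y_j$ form a crown of
$A$. It avoids $v$ because
$v\in v'+\lin{X_1}\subset\lin{A\setminus Y_j}$.
\end{proof}

\section{The Proof of the Main Theorem}

\noindent
Let $B$ be a configuration. By induction, all configurations with fewer
elements are admissible. If $\varphi(B)\leq1$, the trivial partition has
the required properties. So let $\varphi(B)\geq2$. Then
$|B|\geq\kappa(B)\geq2$. It suffices to find an exact partition with at
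least two non-empty parts, since these can be subdivided further by
induction.

In particular, it suffices to find a crown $Y_1,\ldots,Y_p$ whose union
$Y$ is not all of $B$. For then Lemma \ref{add} gives
\[\kappa(B)\leq\kappa(B[B\setminus Y])+\kappa(Y)
\leq\kappa(B[B\setminus Y])+\sum_{j=1}^p\kappa(B[Y_j]),\]
and the partition into $B\setminus Y,Y_1,\ldots,Y_p$ is exact by Lemma
\ref{parts} (2).

\medskip

\textbf{Case 1:} There is an element $b\in B$ with
$b\notin\lin{B\setminus\{b\}}$.

\smallskip

Then $B[\{b\}]\cong\{b\}$, so the single set $\{b\}$ is a crown.

\medskip

\textbf{Case 2:} Every element of $B$ lies in the span of the others.

\smallskip

Let $D:=\{\lambda\in\R^B : \sum_b\lambda_bb=0\}$ be the space of linear
dependences. Every coordinate $\lambda_b$ is a non-zero linear form on
$D$. The dependences of $B[Y]$ are the restrictions of the elements of
$D$ to $Y$. Moreover, in any configuration a subset $T$ is interior if
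and only if some dependence is positive on all elements outside $T$.

Fix an interior subset $S\subset B$ with $|S|=\kappa(B)\leq\rk B<|B|$.
The cone
\[\Pi:=\{\lambda\in D\ :\ \lambda_b\geq0\mbox{ for all } b\notin S\}\]
is full-dimensional in $D$ and different from $D$. So it has a facet $F$,
which is cut out by a linear form $\ell$ with $\ell|_\Pi\geq0$. Let $X$
be the set of all $b\in B$ such that $\lambda_b$ vanishes on $F$. For
$b\in X$ we have $\lambda_b=\alpha_b\ell(\lambda)$ on $D$ with a constant
$\alpha_b\neq0$. One of the inequalities of $\Pi$ defines $F$, so there
is $b_0\in X\setminus S$ with $\alpha_{b_0}>0$. We distinguish two cases
according to the signs of the other $\alpha_b$.

\medskip

\textbf{(A)} $\alpha_{b_1}<0$ for some $b_1\in X$.

\smallskip

Let $Y:=\{b_0,b_1\}$. No dependence is positive on both elements of $Y$,
so $\kappa(B[Y])\geq1$. Let $T$ be a smallest interior subset of
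$B[B\setminus Y]$. There is $\lambda\in D$ which is positive outside
$T\cup Y$, and after a small perturbation $\ell(\lambda)\neq0$. Then
$\lambda$ is positive on one element of $Y$, so $T$ together with the
other one is interior in $B$. Hence
\[2\leq\kappa(B)\leq\kappa(B[B\setminus Y])+1
\leq\kappa(B[B\setminus Y])+\kappa(B[Y]).\]
So $Y$ and $B\setminus Y$ are non-empty and form an exact partition.

\medskip

\textbf{(B)} $\alpha_b>0$ for all $b\in X$.

\smallskip

A dependence which is positive outside $S$ is positive at $b_0$, hence on
all of $X$. So $S\setminus X$ is interior, and the minimality of $S$
shows that $S$ is contained in $A:=B\setminus X$. A generic element of
$F$ vanishes on $X$ and is positive on $A\setminus S$. Thus $S$ is
interior in $A$, and $\kappa(A)\leq\kappa(B)$.

Let $v:=\sum_{b\in X}\alpha_bb$. The restrictions of the elements of $D$
to $X$ are exactly the multiples of $(\alpha_b)_{b\in X}$. Therefore
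\[\lin X\cap\lin A=\R v\qquad\mbox{and}\qquad
\rk B-\rk A=\rk B[X]=|X|-1.\]
We have $v\in C_X(\emptyset)^\circ$ and $-v\in C_X(X)^\circ$. Applying
\eqref{sum} to $0=v+(-v)$ and to $0=(-v)+v$, we get
\[\kappa(B)\leq\kappa(A,-v)\qquad\mbox{and}\qquad
\kappa(B)\leq|X|+\kappa(A,v).\]
The first inequality shows $\kappa(A,-v)=\kappa(A)=\kappa(B)$. So Lemma
\ref{key} applies to $A$ and $v$. If $\kappa(A,v)\leq\delta(A)$, then the
second inequality gives
\[\kappa(B)\leq|X|+\rk A-\kappa(B)=\rk B+1-\kappa(B),\]
contrary to $\varphi(B)\geq2$. Hence $A$ has a crown $Y_1,\ldots,Y_p$
avoiding $v$. Since $\lin X\cap\lin A=\R v\subset\lin{A\setminus Y_j}$,
we obtain $B[Y_j]\cong A[Y_j]$ from \eqref{lift}. So the $Y_j$ form a
crown of $B$, and their union does not contain $b_0$.

\medskip

Theorem \ref{main} is proved.\hfill$\Box$

\begin{rem}
Let $s_1,\ldots,s_n$ and $x$ be as in Corollary \ref{depth}. Let
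$D\subset\R^n$ be the $r$-dimensional space of all vectors
$(h(s_j-x))_j$, where $h$ is a linear form on $\R^r$, and let $A$ be the
image of the standard basis in $\R^n/D$. Then $\rk A=n-r$. The
description of interior subsets in Case 2 shows
\[\kappa(A[X])=\min_h|\{j\in X\ :\ h(s_j-x)\leq0\}|\]
for all $X\subset\{1,\ldots,n\}$. This is the depth of $x$ with respect
to $(s_j)_{j\in X}$. So the parts of positive codegree in Theorem
\ref{main}, of which there are at least $2\kappa(A)-\rk A=2k-(n-r)$,
prove Corollary \ref{depth}.
\label{gale}
\end{rem}

\begin{rem}
By Lemma \ref{parts} and its proof, Theorem \ref{main} can be restated as
the formula
\[\delta(A)=\min\Big(\dim K+\sum_i\delta(A_i)\Big).\]
The minimum is taken over all subspaces $K\subset\lin A$ and all
decompositions of the image of $A$ in $\lin A/K$ as a direct sum of
configurations $A_i$ with $\rk A_i\leq2\delta(A_i)+1$. So the
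configurations of degree at most $\delta$ in all ranks are described by
those of rank at most $2\delta+1$.

For example, let $A$ consist of the incidence vectors of the edges of a
hypergraph without isolated vertices. Then $\kappa(A)$ is the smallest
number of edges covering all vertices, provided that all singletons are
edges. For the vertices and edges of a graph, $\delta(A)$ is therefore
the matching number, and the formula has the shape of the Tutte--Berge
formula. For hereditary hypergraphs, Theorem \ref{main} specializes to
Gallai's theorem on colour-critical graphs in the form given by Andr\'as
Seb\H{o} \cite{Se}: a connected hereditary hypergraph whose covering
number $k$ drops on deleting any vertex has at least $2k-1$ vertices.
\end{rem}

\end{document}
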